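\documentclass{amsart}
\usepackage{amssymb, enumerate}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qab}{\mathbb{Q}_p^{\mathrm{ab}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\DdR}{\DD_{\mathrm{dR}}}
\newcommand{\Dab}{\DD_{\mathrm{ab}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\Finf}{\widehat F_\infty}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
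\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{THE EXACT RANGE OF THE P-ADIC REGULATOR MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two-variable regulator of Loeffler and Zerbes to all de Rham representations of all $p$-adic fields, with values in the largest crystabelline quotient, and show that the extended map is universal.

We then prove a converse. Over a $p$-adic Lie extension containing $\mu_{p^\infty}$, the dual exponential maps of a non-zero de Rham representation can be fully interpolated by distributions, with arbitrary scalar correction factors allowed, if and only if the extension is abelian over $\Qp$ and the representation is crystabelline. The main tool is a unique continuation theorem for $p$-adic differential equations with Frobenius structure.
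\end{abstract}

\maketitle

\section{Introduction}

This paper determines the $p$-adic Lie extensions, among those containing $\mu_{p^\infty}$, and the de Rham representations for which a regulator map in the sense of Perrin-Riou exists.

We start from the crystalline theory. Let $F/\Qp$ be finite and unramified, and let $V$ be a crystalline representation of $\cG_F$ with non-negative Hodge--Tate weights. Let $K_\infty=F_\infty(\mu_{p^\infty})$, where $F_\infty/F$ is an infinite unramified $p$-adic Lie extension, and put $G=\Gal(K_\infty/F)$. Building on \cite{PR94}, Loeffler and Zerbes \cite[Theorem 4.7]{LZ} construct, for odd $p$, a map
\[ \cL^G_V:\HIw(K_\infty,V)\longrightarrow \cH_{\Finf}(G)\otimes\Dcris(V). \]
If $\rho$ is a finite-order character of conductor $n\ge1$, its values for $j\ge0$ have the shape
\begin{equation}\label{eq:shape}
 \cL^G_V(x)(\rho\chi^j)=c_j\,A\big(\exp^*x_{\rho\chi^j}\big).
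\end{equation}
Here $c_j=j!\,p^{nj}$, and $A$ is a linear map independent of $j$, made from a Gauss sum and a power of Frobenius.

The question raised in \cite{LZ} is whether Perrin-Riou's map extends to twists by more general characters of $\cG_F$. It is answered there for characters factoring through an extension abelian over $\Qp$. This leaves out most characters as soon as $F\ne\Qp$. It also leaves out ramified base fields and non-crystalline representations.

To treat all these cases we use a deliberately weak notion. We call a linear map from Iwasawa cohomology to distributions a \emph{regulator} if it satisfies \eqref{eq:shape} at sufficiently ramified twists and for $j\gg0$, with \emph{some} scalars $c_j$ and \emph{some} $A$, both depending arbitrarily on $\rho$. Thus any choice of Gamma factors, epsilon factors and periods is permitted. A family of regulators is \emph{complete} if its values determine the whole of $\exp^*x_{\rho\chi^j}$, as the coordinates of $\cL_V^G$ do. Definition \ref{def:reg} gives the details, and allows $G$ to be non-abelian.

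From now on $p$ is any prime and $F$ is any finite extension of $\Qp$. For a de Rham representation $V$ of $\cG_F$, put $V_F=\Ind_F^{\Qp}V$, and let $\Dab(V_F)$ be the dual of $\bigcup_m\Dcris(\Qp(\mu_{p^m}),V_F^*)$. In the setting of \cite{LZ} this is $\Dcris(V)$.

\begin{theorem}\label{thm:A}
Let $V$ be de Rham with non-negative Hodge--Tate weights. Let $F_\infty/\Qp$ be an infinite unramified $p$-adic Lie extension, $\tG=\Gal(F_\infty(\mu_{p^\infty})/\Qp)$ and $K_\infty=FF_\infty(\mu_{p^\infty})$. There is a map
\[ \cL_V:\HIw(K_\infty,V)\longrightarrow\cH_{\Finf}(\tG)\otimes_{\Qp}\Dab(V_F) \]
which interpolates the dual exponential maps and is bounded in the unramified direction. Every regulator which is bounded in the unramified direction is a linear combination of the coordinates of $\cL_V$, with meromorphic coefficients.
\end{theorem}

The precise statements are Theorems \ref{thm:exist} and \ref{thm:universal}. Our main result is the following.

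\begin{theorem}\label{thm:B}
Let $V\neq0$ be a de Rham representation of $\cG_F$, and $K_\infty/F$ any $p$-adic Lie extension containing $\mu_{p^\infty}$. Then $V$ has a complete family of regulators over $K_\infty$ if and only if
\begin{enumerate}[(i)]
\item $K_\infty$ is abelian over $\Qp$, and
\item $V$ becomes crystalline over a finite extension of $F$ which is abelian over $\Qp$.
\end{enumerate}
\end{theorem}

So the characters treated by Loeffler and Zerbes are the only ones for which their question has a positive answer. For the others, one cannot even interpolate the component of $\exp^*$ at a single embedding of $F$ in general. For example, let $F$ be unramified of degree $d>1$, let $V$ be crystalline, and let $K_\infty$ be the Lubin--Tate tower of the uniformiser $p$. Theorem \ref{thm:example} shows that at suitable characters no non-zero linear interpolation can omit an embedding, and that an $r\times r$ minor of $\exp^*$ can be interpolated only if $d$ divides $r$.

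Several extensions of Perrin-Riou's map are known. Colmez \cite{Col98}, Cherbonnier--Colmez \cite{CC99} and Nakamura \cite{Nak14} treat de Rham representations of any $p$-adic field, but replace distributions with values in a fixed vector space by other modules. Rodrigues Jacinto \cite{RJ} obtains $\DdR$-valued analytic functions, but only on an open subset of weight space. The Lubin--Tate theory of Berger--Fourquaux \cite{BF} and Schneider--Venjakob \cite{ScV}, and its two-variable form due to Kupferer and Sano--Venjakob \cite{Kup,SaV}, uses $F$-analytic distributions. Theorem \ref{thm:B} shows that some concession of this kind is unavoidable. The \emph{construction} in Theorem \ref{thm:A} combines the method of \cite{LZ} with the familiar device of passing to a crystabelline quotient over the Robba ring (compare \cite{Nak17}). The new content is universality and the converse.

Both rest on Section \ref{sect:uc}. Sections of a $(\vp,\Gamma)$-module can be restricted to open subsets of $\Zp$. We show that a section of a differential equation which is $\psi$-invariant, or more generally lies in the module $\Delta^\natural$ defined there, cannot vanish on a ball unless it lies in the trivial part of the equation. A statement of this type, for non-trianguline \'etale $(\vp,\Gamma)$-modules of rank two, was proved by Colmez, Dospinescu and Pa\v{s}k\=unas \cite{CDP} in their work on $\mathrm{GL}_2(\Qp)$. Our proof works in any rank and uses the concavity of radii of convergence.

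Section \ref{sect:construct} constructs $\cL_V$. In Section \ref{sect:values} we combine unique continuation with Nakamura's reciprocity law to constrain the values of an \emph{arbitrary} linear map on Iwasawa cohomology. The functions of the operator $\partial$ used there are borrowed from \cite{RJ}. Section \ref{sect:towers} deduces the main theorems.

\section{Setup and notation}

\subsection{Distributions and Iwasawa cohomology}

Fix a compatible system $(\zeta_n)$ of primitive $p^n$-th roots of unity. The cyclotomic character $\chi$, of Hodge--Tate weight $+1$, identifies $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^\times$. We write $\sigma_a=\chi^{-1}(a)$, and $w$ for the order of the torsion subgroup of $\Gamma$. The letter $\eta$ always denotes a finite-order character of $\Gamma$; it has conductor $n$ if it is primitive modulo $p^n$.

Let $C\supset\overline{\mathbb Q}_p$ be algebraically closed and spherically complete, with value group $\mathbb{R}_{>0}$. Every complete extension of $\Qp$ embeds in such a field. For a compact $p$-adic Lie group $G$, put $\Lambda(G)=\Qp\otimes\Zp[[G]]$, and let $\cH_C(G)$ be the algebra of $C$-valued locally analytic distributions. Thus $\cH_C(\Gamma)$ is the ring of analytic functions on a union of $w$ open discs. A function on one disc which vanishes at $\eta\chi^j$ for a fixed $\eta$ and infinitely many $j$ is zero. A non-zero-divisor of $\Lambda(\Gamma)$ has finitely many zeros.

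Let $K_\infty/F$ be a $p$-adic Lie extension containing $\mu_{p^\infty}$, with group $G$, and let $V$ be a de Rham representation of $\cG_F$ over $\Qp$. For $K/F$ finite, put $V_K=\Ind_K^{\Qp}V$. If $K\subset K_\infty$, a class $x\in\HIw(K_\infty,V)$ has images
\[ x_{K,j}\in H^1(K,V(-j)),\qquad \exp^*x_{K,j}\in K\otimes_F\DdR(V). \]
For $K/F$ Galois and $\rho$ a representation of $\Gal(K/F)$ over $C$, we put
\[ x_{\rho\chi^j}=\sum_{g\in\Gal(K/F)}\rho(g)^{-1}\otimes g\,x_{K,j}\in\End(\rho)\otimes_{\Qp}H^1(K,V(-j)). \]
If $F=\Qp$ and $\rho$ is a character, then $\exp^*x_{\rho\chi^j}$ lies in the $\rho$-eigenspace of $C\otimes K\otimes\DdR(V)$. We identify this eigenspace with $C\otimes\DdR(V)$ by the multiplication $C\otimes K\to C$.

\begin{definition}\label{def:reg}
A $\Lambda(G)$-linear map $\lambda:\HIw(K_\infty,V)\to\cH_C(G)$ is a \emph{regulator} if the following holds for each irreducible Artin representation $\rho$ of $G$ and all but finitely many $\eta$. There are a finite subextension $K/F$, a $\Qp$-linear map $A:K\otimes_F\DdR(V)\to\End(\rho)$ and scalars $c_j\in C$ such that, for $j\gg0$ and all $x$,
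\[ \lambda(x)(\rho\eta\chi^j)=c_j\,A(\exp^*x_{K,j}). \]
A finite family of regulators $\lambda_i$ is \emph{complete} if for each $\rho$, all but finitely many $\eta$, and $j\gg0$, every $x\in C\otimes\HIw(K_\infty,V)$ with $\lambda_i(x)(\rho\eta\chi^j)=0$ for all $i$ satisfies $x_{\rho\eta\chi^j}=0$.
\end{definition}

\subsection{Differential modules}

Put $r_n=|\zeta_n-1|$ for $n\geq1$, and $r_0=r_1^p$, so that $r_{n-1}=r_n^p$. Let $\cO_\alpha$ be the ring of analytic functions over $C$ on $\alpha<|\pi|<1$. Let $\cR=\bigcup_\alpha\cO_\alpha$, and let $\cR^+$ be the ring of analytic functions on $|\pi|<1$. These are B\'ezout domains, by Lazard's theorem. A subscript $\Qp$ indicates coefficients in $\Qp$. We put $\partial=(1+\pi)\,d/d\pi$ and $\vp(\pi)=(1+\pi)^p-1$.

A \emph{$\partial$-module} is a finite free module with a connection $\partial$. It is \emph{trivial} if it has a horizontal basis. By a \emph{submodule} we mean a saturated $\partial$-stable submodule, and $\langle Y\rangle$ is the smallest submodule containing a set $Y$. The $\partial$-modules form an abelian category of finite length objects, in which subquotients of trivial objects are trivial.

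A \emph{$(\vp,\partial)$-module} is a $\partial$-module $\Delta$ over $\cR$ with a semilinear $\vp$ such that $\partial\vp=p\vp\partial$ and $\vp^*\Delta=\Delta$. Then $\Delta=\bigoplus_{i=0}^{p-1}(1+\pi)^i\vp(\Delta)$, and $\psi$ is the left inverse of $\vp$ which kills the summands with $i\ne0$. We have $\psi\partial=p\partial\psi$.

A $\partial$-module $M$ of rank $d$ over $\cO_\alpha$ has, at each $s\in(\alpha,1)$, a multiset of $d$ extrinsic subsidiary radii of convergence in $(0,s]$. We call these its \emph{radii at $s$}. We need the following results, due to Dwork, Christol, Mebkhout and Kedlaya. The numbers refer to \cite{Ked}.
\begin{enumerate}[(D1)]
\item The multiset of radii is additive in exact sequences. The radii are continuous in $s$, and the logarithm of their product is a concave function of $\log s$ (Theorem 11.3.2).
\item If $r$ is less than all the radii at $s$, then $\binom\partial k$ has norm $O(r^{-k})$ for the $s$-Gauss norm, so $M$ is trivial on every disc of radius $r$ in the circle $|\pi|=s$. A $\partial$-module on the open unit disc whose radii at $s$ all equal $s$, for $s$ near $1$, is trivial (Theorem 9.6.1).
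\item Let $\alpha\ge r_1$, and let $\vp_*M$ be $M$ viewed over $\cO_{\alpha^p}$ through $\vp$, with connection $p^{-1}\partial$. Each radius $r$ of $M$ at $s$ contributes $p$ radii of $\vp_*M$ at $s^p$. If $r\le r_1$ they all equal $|p|r$. If $r>r_1$, one equals $r^p$ and the others equal $r_0$ (Theorem 10.8.3).
\item A $(\vp,\partial)$-module is a direct sum of submodules $\Delta_\kappa$, $\kappa\ge1$, where $\Delta_\kappa$ is \emph{pure of exponent $\kappa$}: its radii at $s$ all equal $s^\kappa$ for $s$ near $1$ (Theorems 17.2.1 and 12.6.4).
\end{enumerate}
The map $\vp:\Delta\to\vp_*\Delta$ is horizontal. By (D3), $\Delta_\kappa$ and $\vp_*\Delta_{\kappa'}$ have no radius in common near $1$ if $\kappa\ne\kappa'$. So each $\Delta_\kappa$ is stable under $\vp$.

Suppose $a\in\cO_\alpha$, and $|a-1|_s$ is less than the radii of $M$ at $s$ for every $s$. Then the Taylor series $a^\partial=\sum_k(a-1)^k\binom\partial k$ converges on $M$. It is parallel transport along $1+\pi\mapsto a(1+\pi)$, so it preserves submodules and commutes with horizontal maps. In particular $\epsilon\in\mu_{p^m}$ acts on any $(\vp,\partial)$-module by $\tau_\epsilon=\epsilon^\partial$. As $\tau_\epsilon$ fixes $\vp^m(\pi)$, it fixes $\vp^m(\Delta)$ by functoriality of parallel transport. Hence for a ball $X=b+p^m\Zp$,
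\begin{equation}\label{eq:res}
 \Res_X:=(1+\pi)^b\vp^m\psi^m(1+\pi)^{-b}=p^{-m}\sum_{\epsilon\in\mu_{p^m}}\epsilon^{-b}\tau_\epsilon.
\end{equation}
So $\Res_X$ preserves submodules, and commutes with $\partial$ and with horizontal maps.

\begin{definition}
Let $r_0\le\alpha<1$. A \emph{model of radius $\alpha$} of a $(\vp,\partial)$-module $\Delta$ is the $\cO_\alpha$-span $M$ of a basis of $\Delta$, such that $\partial M\subset M$ and $\cO_{\alpha^{1/p}}\vp(M)=\cO_{\alpha^{1/p}}M$.
\end{definition}

Any basis spans a model if $\alpha$ is near $1$. For $s\ge\alpha$, the module $\cO_sM$ is again a model, and
\begin{equation}\label{eq:psi}
 \psi(\cO_{s^{1/p}}M)=\cO_sM.
\end{equation}

\subsection{De Rham representations}

Let $V$ be a de Rham representation of $\cG_{\Qp}$, and $\NN(V)$ Berger's differential equation \cite{Ber02,Ber08}. This is a $(\vp,\Gamma)$-module over $\cR_{\Qp}$ with a connection satisfying $\partial\sigma_a=a\sigma_a\partial$. Its formation commutes with duals. Put
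\[ \Delta(V)=\cR\otimes\NN(V),\qquad D(V)=C\otimes\DdR(V). \]
We fix a $\Gamma$-stable model $M$ of $\Delta(V)$ of radius near $1$; the algebra $\cH_C(\Gamma)$ acts continuously on it. For $\xi\in\mu_{p^\infty}$ with $\xi-1$ in the annulus, Berger's localisation maps $\vp^{-n}$ identify the fibre of $M$ at $\pi=\xi-1$ with $D(V)$. Writing $u[\xi]\in D(V)$ for the value of $u$, we have
\begin{equation}\label{eq:values}
 (\sigma_au)[\xi]=u[\xi^a],\qquad(\vp u)[\xi]=u[\xi^p].
\end{equation}

\begin{lemma}\label{lem:dict}
The submodules of $\Delta(V)$ stable under $\vp$ and $\Gamma$ correspond to the subrepresentations of the Weil--Deligne representation of $V$ over $C$. A subquotient is a trivial $\partial$-module if and only if $N$ is zero and $\cG_{\Qab}$ acts trivially on the corresponding representation; this is always so in rank one. Moreover
\[ \Delta(V)^{\partial=0}=C\otimes\NN(V)^{\partial=0},\qquad\NN(V)^{\partial=0}=\textstyle\bigcup_m\Dcris(\Qp(\mu_{p^m}),V), \]
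and $\partial$ has finite-dimensional cokernel on $\NN(V)$.
\end{lemma}

\begin{proof}
Choose $L/\Qp$ finite Galois, with $V$ semistable over $L$ and $L(\mu_{p^\infty})/L$ totally ramified. Put $B=\mathbb{B}^\dagger_{\mathrm{rig},L}[\log\pi]$ and $H=\Gal(L(\mu_{p^\infty})/\Qp(\mu_{p^\infty}))$. By \cite{Ber08} we have $B\otimes\NN(V)=B\otimes_{L_0}\DD_{\mathrm{st}}(L,V)$, with $\DD_{\mathrm{st}}$ horizontal, and $\NN(V)$ is the part fixed by $H$ and killed by $N$.

The ring $\cR\otimes_{\cR_{\Qp}}B$ is a product, over the embeddings $L_0\to C$, of domains whose fraction fields have field of constants $C$. So any submodule of $\Delta(V)$ is spanned over this ring by a $C\otimes L_0$-submodule of $C\otimes\DD_{\mathrm{st}}$ stable under $H$ and $N$. Conversely, any such submodule descends. Adding $\vp$ and $\Gamma$ gives the correspondence, and taking horizontal sections gives the triviality criterion and the displayed formulae. In rank one $N=0$, and the Weil group acts through its abelianisation.

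Finally, $\NN(V)$ is a direct summand of $\mathbb{B}^\dagger_{\mathrm{rig},L}\otimes\NN(V)$. The latter is a successive extension of copies of the Robba ring $\mathbb{B}^\dagger_{\mathrm{rig},L}$, on which $\partial$ has finite-dimensional cokernel.
\end{proof}

Let $\Delta'\subset\Delta(V)$ be a submodule stable under $\vp$ and $\Gamma$. It is spanned by $\Delta'\cap\cO_sM$ for $s$ near $1$. Applying $\psi$ repeatedly and using \eqref{eq:psi}, we see that it is spanned by $\Delta'\cap M$. By \eqref{eq:values}, the fibres of $\Delta'\cap M$ at the points $\xi-1$ all give the same subspace $D(\Delta')\subset D(V)$.

\begin{definition}
A subspace $W\subset D(V)$ is \emph{almost stable} if there are $(\vp,\Gamma)$-stable submodules $\Delta^0\subset\Delta^1$ of $\Delta(V)$, with $\Delta^1/\Delta^0$ a trivial $\partial$-module, such that $D(\Delta^0)\subset W\subset D(\Delta^1)$.
\end{definition}

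The space $\Dab(V)$ is the dual of $\NN(V^*)^{\partial=0}$. It has an action of $\vp$ and of a finite quotient of $\Gamma$, and there is an equivariant surjection
\[ \mathrm{pr}:\NN(V)\longrightarrow\cR_{\Qp}\otimes\Dab(V). \]
Over $\cR$ this is the largest trivial quotient of $\Delta(V)$. We put $D_0(V)=D(\ker\mathrm{pr})$.

\begin{lemma}\label{lem:line}
An almost stable line $W\subset D(V^*)$ annihilates $D_0(V)$.
\end{lemma}

\begin{proof}
If $\Delta^0=0$ then $\Delta^1$ is trivial. Otherwise $W=D(\Delta^0)$, and $\Delta^0$ has rank one, so is trivial. In both cases $W$ lies in the fibre of $\cR\otimes\Delta(V^*)^{\partial=0}$, which is the annihilator of $\ker\mathrm{pr}$.
\end{proof}

\subsection{Reciprocity laws}

For $\eta$ of large conductor $n$, put
\[ S_\eta(u)=\sum_{a\in(\mathbb Z/p^n)^\times}\eta(a)^{-1}u[\zeta_n^a]\in D(V). \]
By \eqref{eq:values}, we have $S_\eta(\sigma_au)=\eta(a)S_\eta(u)$, and $S_\eta(\vp u)=0$ for $u\in M$.

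Suppose that $V$ has non-negative Hodge--Tate weights, and let $K/\Qp$ be finite and unramified, with arithmetic Frobenius $\mathrm{Fr}$. Fontaine's isomorphism embeds $\HIw(K(\mu_{p^\infty}),V)$ in $(K\otimes\NN(V))^{\psi=1}$ \cite{CC99}. For a character $\varpi$ of $\Gal(K/\Qp)$ and $j\ge0$, the reciprocity law of Cherbonnier and Colmez (see \cite[Theorem II.6]{Ber03}) reads
\begin{equation}\label{eq:R1}
 S_\eta\Big(\partial^j\sum_{g\in\Gal(K/\Qp)}\varpi(g)^{-1}gx\Big)=j!\,p^{n(1+j)}\varpi(\mathrm{Fr})^n\exp^*x_{\varpi\eta\chi^j}.
\end{equation}
For negative twists we use \cite[Theorem 3.10(1)]{Nak14}. Let $j\ge1$, and suppose that $y\in\HIw(\Qp(\mu_{p^\infty}),V)$ equals $\partial^jy_j$ with $y_j\in\NN(V)^{\psi=p^{-j}}$. Then
\begin{equation}\label{eq:R2}
 y_{\eta\chi^{-j}}=c(n,j)\exp\big(S_\eta(y_j)\big)
\end{equation}
for a non-zero constant $c(n,j)$ independent of $y$. Nakamura states this for $\nabla_{h-1}\cdots\nabla_0y$; the factor $\nabla_i$ acts at $\eta\chi^{-j}$ by $-j-i\neq0$.

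\section{Local theory: unique continuation}\label{sect:uc}

In this section $\Delta$ is any $(\vp,\partial)$-module, of rank $d$, and $\Delta^+=\cR^+\otimes\Delta^{\partial=0}$.

\subsection{Models}

In analogy with Colmez's notation for \'etale modules \cite{Col10}, put $\Delta^\natural=\bigcap_{k\ge0}\psi^k(M)$, where $M$ is a model.

\begin{lemma}\label{lem:natural}
The set $\Delta^\natural$ is independent of $M$. It is an $\cR^+$-module stable under $\psi$, and it contains $\Delta^+$ and $\Delta^{\psi=c}$ for each $c\in C^\times$. Any horizontal map $h:\Delta\to\Delta_2$ of $(\vp,\partial)$-modules sends $\Delta^\natural$ into $\Delta_2^\natural$, whether or not it commutes with $\vp$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $\psi(M)\subset M$, and $\psi^k(\cO_sM)\subset M$ for large $k$. Any other model, and any finite-dimensional subspace, lies in some $\cO_sM$. So $\Delta^\natural$ is independent of $M$, and contains every finite-dimensional space on which $\psi$ is bijective, such as $\Delta^{\partial=0}$. It is an $\cR^+$-module because $f\psi^k(u)=\psi^k(\vp^k(f)u)$.

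The horizontal maps $\Delta\to\Delta_2$ form a finite-dimensional space stable under $\vp$. So there are models $M$ and $M_2$ such that all these maps send $M$ into $M_2$. Now use $h\circ\psi^k=\psi^k\circ\vp^k(h)$.
\end{proof}

The next proposition is an application of the Frobenius antecedents of Christol and Dwork.

\begin{proposition}\label{prop:model}
If $\Delta$ is pure of exponent $\kappa$, it has a model of radius $r_0^{1/\kappa}$ whose radii at every $s$ all equal $s^\kappa$.
\end{proposition}

\begin{proof}
There is a model $M$ with these radii, of some radius $\alpha$ near $1$, and we may always increase $\alpha$. So it suffices to show that if $\alpha\ge r_1^{1/\kappa}$, there is such a model of radius $\alpha^p$.

The radii of $M$ then exceed $r_1$, so $M$ is stable under $\tau_\epsilon$ for $\epsilon\in\mu_p$. By \eqref{eq:res}, $M=\bigoplus_{i=0}^{p-1}(1+\pi)^i\vp(M')$ with $M'=\psi(M)$. So $M'$ is a direct summand of $\vp_*M$, and is spanned over $\cO_{\alpha^p}$ by a basis of $\Delta$. It is a model, because
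\[ \cO_\alpha M'=\psi\big(\cO_{\alpha^{1/p}}\vp(M')\big)=\psi(\cO_{\alpha^{1/p}}M)=M=\cO_\alpha\vp(M'). \]
By (D3), each radius of $M'$ at $s^p$ equals $s^{p\kappa}$ or $r_0$, and $s^{p\kappa}>r_0$. Only the first value occurs for $s$ near $1$. By continuity, only the first value occurs for any $s$.
\end{proof}

\subsection{The kernel of $\psi$}

\begin{proposition}\label{prop:kernel}
We have $\Delta^\natural\cap\Delta^{\psi=0}\subset\Delta^+$.
\end{proposition}

\begin{proof}
By (D4) we may assume that $\Delta$ is pure of exponent $\kappa$.

\emph{The case $\kappa>1$.} Put $s_0=r_1^{1/\kappa}$ and $\alpha=\max(r_1,r_0^{1/\kappa})$, so that $\alpha<s_0$. Let $M$ be the model of Proposition \ref{prop:model}, restricted to radius $\alpha$. It contains $\Delta^\natural$. We show that $\psi$ is injective on $M$.

The map $\psi:\vp_*M\to\Delta$ is $\cO_{\alpha^p}$-linear and horizontal. Its image $P$ is finitely generated and torsion-free, so it is a quotient $\partial$-module of $\vp_*M$, of some rank $e\le pd$. We compute the radii of $P$ at $s^p$ from (D3).

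For $\alpha<s<s_0$ they all equal $|p|s^\kappa$. For $s>s_0$ each equals $s^{p\kappa}$ or $r_0$. The number equal to $s^{p\kappa}$ is at most $d$, and is constant by continuity. It is exactly $d$ for $s$ near $1$, since $\cR\otimes P$ surjects onto $\Delta$.

So the logarithm of the product of the radii, as a function of $\log s$, has slope $e\kappa$ to the left of $s_0$ and slope $pd\kappa$ to the right. Concavity gives $e\ge pd$. Thus $\vp_*M\to P$ is an isomorphism.

\emph{The case $\kappa=1$.} Let $M$ be the model of radius $r_0$ given by Proposition \ref{prop:model}. Let $u\in M$ satisfy $\psi u=0$, so that
\begin{equation}\label{eq:sum}
 u=-\sum_{\epsilon\in\mu_p\smallsetminus\{1\}}\tau_\epsilon u.
\end{equation}
Put $M_0=\langle u\rangle\subset M$. Let $\Omega$ be the open unit disc with the $p$ closed discs of radius $r_0$ about the points $\epsilon-1$, $\epsilon\in\mu_p$, removed. It is connected and $\mu_p$-stable, and it contains the annulus $I=\{r_0<|\pi|<r_1\}$. So the field $E=\Frac\cO(\Omega)$ embeds in $\Frac\cR$ and in $E_I=\Frac\cO(I)$.

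Let $P_\epsilon\subset\Frac(\cR)\otimes\Delta$ be the $E$-span of the $\partial^k\tau_\epsilon u$, $k\ge0$. Then $P_1=E\otimes M_0$, and $P_\epsilon$ is its pullback by the translation $1+\pi\mapsto\epsilon(1+\pi)$. If $\epsilon\ne1$, this translation carries $I$ into the open disc of radius $r_1$ about $\epsilon-1$. On that disc $M_0$ is trivial, by (D2). So $E_I\otimes_EP_\epsilon$ is trivial for $\epsilon\ne1$.

By \eqref{eq:sum}, $P_1$ is a subquotient of $\bigoplus_{\epsilon\ne1}P_\epsilon$. Hence $E_I\otimes_EP_1$ is trivial too. A meromorphic horizontal section has no poles, so $M_0$ is trivial on $I$. We may therefore glue $M_0$ to a trivial module on $|\pi|<r_1$. The result is a $\partial$-module on the whole unit disc, and it is trivial by (D2).

Thus $u=\sum f_ie_i$, with the $e_i$ independent and horizontal, and $f_i\in\cO_{r_0}$. By \eqref{eq:sum}, $f_i=-\sum_{\epsilon\ne1}\tau_\epsilon f_i$ on $\Omega$. The right side is analytic on $|\pi|<r_1$, so $f_i\in\cR^+$.
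\end{proof}

\subsection{The continuation theorem}

\begin{theorem}\label{thm:uc}
If $u\in\Delta^\natural$ and $\Res_Xu=0$ for some ball $X\subset\Zp$, then $u\in\Delta^+$.
\end{theorem}

\begin{proof}
After multiplying by a power of $1+\pi$, we may assume that $\psi^mu=0$. We argue by induction on $m$. If $m\geq1$, the inductive hypothesis gives $\psi u\in\Delta^+$. So $\vp\psi u\in\Delta^+\subset\Delta^\natural$, and Proposition \ref{prop:kernel} applies to $u-\vp\psi u$.
\end{proof}

\begin{corollary}\label{cor:uc}
Let $\Delta'\subset\Delta$ be a submodule, not necessarily stable under $\vp$. Let $Y\subset\Delta^\natural$ be a set with $\Res_X(Y)\subset\Delta'$ for some ball $X$. Then $\langle Y\rangle/(\langle Y\rangle\cap\Delta')$ is trivial.
\end{corollary}

\begin{proof}
Let $r$ be the rank of $\Delta'$, and $L=\bigwedge^r\Delta'$. Since $\vp^*\bigwedge^r\Delta\cong\bigwedge^r\Delta$, the functor $\vp^*$ permutes the Jordan--H\"older factors of $\bigwedge^r\Delta$. So $(\vp^f)^*L\cong L$ for some $f\ge1$, and
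\[ \Delta_2=\Big(\bigoplus_{i=0}^{f-1}(\vp^i)^*L^\vee\Big)\otimes{\textstyle\bigwedge^{r+1}}\Delta \]
can be made into a $(\vp,\partial)$-module. The wedge product gives a horizontal map $h:\Delta\to L^\vee\otimes\bigwedge^{r+1}\Delta\subset\Delta_2$ with kernel $\Delta'$. The set $h(Y)$ lies in $\Delta_2^\natural$ and is killed by $\Res_X$. By the theorem it lies in $\Delta_2^+$, so $h(\langle Y\rangle)$ is trivial.
\end{proof}

\section{The 2-variable regulator of a de Rham representation}\label{sect:construct}

\subsection{A boundedness lemma}

Let $T$ be a $\Zp$-representation of $\cG_{\Qp}$, with \'etale $(\vp,\Gamma)$-module $\DD(T)$ over Fontaine's ring $\mathbb A_{\Qp}$. The following is a form of the overconvergence of $\psi$-invariants \cite{CC99,Col10}.

\begin{lemma}\label{lem:bounded}
The finitely generated $\Zp$-modules $Z\subset\DD(T)$ with $\psi(Z)=Z$ all lie in one bounded $\Zp$-module of sections of $\DD^\dagger_{\mathrm{rig}}(T[1/p])$ over a fixed annulus.
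\end{lemma}

\begin{proof}
For $N\ge1$, let $A_N$ be the compact ring $\Zp[[\pi,p/\pi^N]]\subset\mathbb A_{\Qp}$. The element $\vp(\pi)/\pi^p$ is a unit of $A_{pN}$. By Nakayama's lemma, the $(1+\pi)^i$ with $0\le i<p$ generate $A_{pN}$ over $\vp(A_N)$. So $\psi(A_{pN})\subset A_N\subset A_{pN}$.

By overconvergence \cite{CC98}, $\DD(T)$ has a basis in which the inverse of the matrix of $\vp$ has entries in $\pi^{-l}A_{pN}$, for some $l$ and $N$. Let $B_k$ be the $\pi^{-k}A_{pN}$-span of this basis. Then $\psi(B_k)\subset B_{\lceil(k+l)/p\rceil}$. For each $m$, we have $Z\subset B_k+p^m\DD(T)$ for some $k$. Applying $\psi$ repeatedly, we may take $k=l+1$. Since $B_{l+1}$ is compact, $Z\subset B_{l+1}$, and this set is bounded on $|p|^{1/pN}<|\pi|<1$.
\end{proof}

\subsection{The regulator map}

We take $V$, $K_\infty$ and $\tG=U\times\Gamma$ as in Theorem \ref{thm:A}, where $U=\Gal(F_\infty/\Qp)$. The group $G=\Gal(K_\infty/F)$ is open in $\tG$, and Shapiro's lemma gives
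\[ \HIw(F_\infty(\mu_{p^\infty}),V_F)=\Lambda(\tG)\otimes_{\Lambda(G)}\HIw(K_\infty,V). \]
We use this to regard classes for $V$ as classes for $V_F$. A distribution on $\tG$ is \emph{bounded along $U$} if its twist by any character of $\Gamma$ has bounded push-forward to $U$.

For $\eta$ of large conductor $n$, define
\[ B_\eta:C\otimes\Dab(V_F)\to D(V_F)/D_0(V_F),\qquad B_\eta(q)=S_\eta\big((1+\pi)\otimes q\big). \]
If $\Gamma$ acts on $q$ by $\theta$, then $B_\eta(q)=\big(\sum_a\theta\eta^{-1}(a)\zeta_n^a\big)\,q[\zeta_n]$. The Gauss sum is non-zero for large $n$, so $B_\eta$ is bijective.

\begin{theorem}\label{thm:exist}
There is a unique $\Lambda(G)$-linear map
\[ \cL_V:\HIw(K_\infty,V)\to\cH_{\Finf}(\tG)\otimes_{\Qp}\Dab(V_F) \]
with the following properties.
\begin{enumerate}
\item Let $\omega=\varpi\eta\chi^j$, with $\varpi$ a finite-order character of $U$, $\eta$ of large conductor $n$, and $j\ge0$. Then
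\[ B_\eta\big(\cL_V(x)(\omega)\big)=j!\,p^{n(1+j)}\varpi(\mathrm{Fr})^n\exp^*x_\omega\pmod{D_0(V_F)}. \]
\item Each $\cL_V(x)$ is bounded along $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $F=\Qp$. Write $Q=\Dab(V)$. Let $x$ be a class for a lattice $T$. It is a trace-compatible system of elements $x_K\in(\cO_K\otimes\DD(T))^{\psi=1}$, for $K\subset F_\infty$ finite. The coordinates of $x_K$ in a $\Zp$-basis of $\cO_K$ span a module $Z$ with $\psi(Z)=Z$. By Lemma \ref{lem:bounded}, the elements $\mathrm{pr}(x_K)\in K\otimes\cR_{\Qp}\otimes Q$ are bounded independently of $K$.

We claim that they lie in $K\otimes\cR^+_{\Qp}\otimes Q$. The residue pairing identifies $\cR_{\Qp}/\cR_{\Qp}^+$ with the locally analytic functions on $\Zp$, and $\psi$ becomes $f(z)\mapsto f(pz)$. A finite-dimensional space on which this operator is bijective consists of polynomials. Hence the polar part of $\mathrm{pr}(x_K)$ is a finite sum
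\[ \sum_{k\ge0}\partial^k(1/\pi)\otimes q_{k,K},\qquad q_{k,K}\in(K\otimes Q)^{\vp=p^k}. \]
The space $(F_\infty\otimes Q)^{\vp=p^k}$ is finite-dimensional over $\Qp$. So for $K$ large and $K'\supset K$, trace-compatibility gives $q_{k,K}=[K':K]\,q_{k,K'}$. Boundedness forces $q_{k,K}=0$ for large $K$, hence for all $K$. This is the universal norm argument of \cite[\S4.1]{LZ}.

Since $\Gamma$ acts on $Q$ through a finite quotient, the Mellin transform
\[ \cH_{\Qp}(\Gamma)\otimes Q\to(\cR^+_{\Qp})^{\psi=0}\otimes Q,\qquad\mu\otimes q\mapsto\mu\cdot\big((1+\pi)\otimes q\big), \]
is a topological isomorphism. Let $\mu_K\in K\otimes\cH_{\Qp}(\Gamma)\otimes Q$ correspond to $(1-\vp)\mathrm{pr}(x_K)$. The elements $\sum_{g\in\Gal(K/\Qp)}g(\mu_K)[g^{-1}]$ are compatible as $K$ varies, and their coefficients are bounded. They define a bounded measure on $U$ with values in $\cH_{\Finf}(\Gamma)\otimes Q$, and this is $\cL_V(x)$.

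Linearity and (2) hold by construction. For (1), note that
\[ S_\eta\Big(\partial^j\big(\mu\cdot((1+\pi)\otimes q)\big)\Big)=\mu(\eta\chi^j)\,B_\eta(q), \]
and combine this with \eqref{eq:R1} and $S_\eta\circ\vp=0$. Finally, (1) determines $\cL_V(x)$ at every character which has finite order on $U$, and (2) then determines it everywhere.
\end{proof}

\begin{remark}\label{rem:finite}
(i) Suppose $F\subset F_\infty$ and $V$ is crystalline. Then $D_0(V_F)=0$ and $B_\eta=\tau(\eta)\vp^{-n}$, where $\tau(\eta)$ is the Gauss sum. The projection $\Finf\otimes_{\Qp}\Dcris(V)\to\Finf\otimes_F\Dcris(V)$ takes $\cL_V$ to the map of \cite{LZ}.

(ii) If $F_\infty/\Qp$ is finite, the polar parts lie in a finite-dimensional space. They are killed by a non-zero-divisor $\nu\in\Lambda(\Gamma\cap G)$, and the construction applies to $\nu x$.
\end{remark}

\section{The values of an arbitrary linear map}\label{sect:values}

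Throughout this section the base field is $\Qp$.

\subsection{Localising the sums $S_\eta$}

Let $V$ be de Rham. By (D4) we may choose the model $M$ of $\Delta=\Delta(V)$, of radius $\alpha$, so that its radii at $s$ are at least $s^\kappa$, for some $\kappa\ge1$. Fix $c\ge2$ with $p^{c-1}>\kappa$ and $r_{c-1}>\alpha$.

\begin{lemma}\label{lem:taylor}
If $b\in1+p^c\Zp$, then $\sigma_b$ acts on $\cO_{r_{c-1}}M$ as the Taylor series $a^\partial$, where $a=(1+\pi)^{b-1}$.
\end{lemma}

\begin{proof}
For $s>r_{c-1}$ we have $|a-1|_s\le|\vp^{c-1}(\pi)|_s=s^{p^{c-1}}<s^\kappa$, so the series converges. Both operators define horizontal maps $\sigma_b^*M\to M$ over this annulus. Both induce the identity on the fibre at $\zeta_c-1$, by \eqref{eq:values} and because $a=1$ there. A horizontal map vanishing on one fibre is zero, so they agree.
\end{proof}

Now let $\eta$ have conductor $n\ge2c+2$. Put $m=n-c\geq4$ and $\xi=\zeta_n$. Since $r_m=r_n^{p^c}<r_n^\kappa$, we can choose $\beta$ with $r_c\le\beta<r_n$ and $\beta^\kappa\ge r_m$. All the radii of $M'=\cO_\beta M$ exceed $r_m$. So $\tau_\epsilon$ acts on $M'$ for $\epsilon\in\mu_{p^m}$.

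\begin{lemma}\label{lem:gauss}
There are a ball $X=z+p^m\Zp\subset\Zp^\times$ and a constant $g\neq0$ such that $S_\eta(u)=g\cdot u[\xi]$ for all $u\in\Res_X(M')$.
\end{lemma}

\begin{proof}
For $z\in\Zp$, put
\[ g(z)=\sum_{b\in(1+p^c\Zp)/(1+p^n\Zp)}\eta(b)^{-1}\xi^{(b-1)z}. \]
This is the Fourier transform of a non-zero function, so $g(z)\ne0$ for some $z$. Since $n\geq2c$, the substitution $b\mapsto b(1+p^m)$ shows that $g(z)\ne0$ implies $\xi^{p^mz}=\eta(1+p^m)$. The right side is a primitive $p^c$-th root of unity. So such a $z$ is a unit, and is unique modulo $p^c$. Fix one, and put $X=z+p^m\Zp$.

If $u\in\Res_X(M')$, then $\tau_\epsilon u=\epsilon^zu$ for $\epsilon\in\mu_{p^m}$. For $a\in\Zp^\times$ and $b\in1+p^c\Zp$, Lemma \ref{lem:taylor} gives
\[ u[\xi^{ab}]=(\sigma_bu)[\xi^a]=(\tau_{\xi^{a(b-1)}}u)[\xi^a]=\xi^{a(b-1)z}u[\xi^a]. \]
So $S_\eta(u)=\sum_a\eta(a)^{-1}g(az)\,u[\xi^a]$, where $a$ runs over representatives of $(\mathbb Z/p^c)^\times$ including $1$. Only the term $a=1$ is non-zero.
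\end{proof}

Let $\mathcal A$ be the Banach algebra of $C$-valued functions on $\Zp$ which are analytic on each coset of $p^2\Zp$. By Amice's theorem \cite{Ami}, the functions $\lfloor k/p^2\rfloor!\binom zk$ form an orthonormal basis of $\mathcal A$. We have $|\lfloor k/p^2\rfloor!|=O(kr_3^k)$ and $r_3<r_m$. By (D2), the action of polynomials in $\partial$ on $M'$ therefore extends to a continuous action $f\mapsto f(\partial)$ of $\mathcal A$, which preserves submodules.

The characteristic function of $\Zp^\times$ acts as $1-\vp\psi$, by \eqref{eq:res}. For $j\ge1$, we write $\partial^{-j}$ for the action of the function $z^{-j}$ on $\Zp^\times$, extended by zero.

\begin{proposition}\label{prop:span}
Let $J$ be an infinite set of positive integers, all congruent to $j_0$ modulo $w$. Let $Y\subset\Delta^{\psi=1}$ be a $\Gamma$-stable set on which the torsion subgroup of $\Gamma$ acts by $\eta\chi^{-j_0}$. Then the span $W$ of the vectors $S_\eta(\partial^{-j}y)$, for $j\in J$ and $y\in Y$, is almost stable.
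\end{proposition}

\begin{proof}
Let $y\in Y$; it lies in $\Delta^\natural\subset M$. Let $\ell$ be a linear form on $D(V)$ vanishing on $W$. Put $y'=(1-\vp\psi)y$, and define a continuous functional on $\mathcal A$, supported on $\Zp^\times$, by
\[ \mu(f)=\ell\big(S_\eta(f(\partial)y')\big). \]
We claim that $\mu(z^k)=0$ for all $k\ge0$. If $k\not\equiv-j_0\bmod w$, this follows from $S_\eta(\partial^k\sigma_ay')=a^k\eta(a)S_\eta(\partial^ky')$ with $a$ torsion. For the remaining $k$, consider
\[ s\longmapsto\mu\big(z^{-j_0}\langle z\rangle^{s+j_0}\big), \]
where $\langle z\rangle$ is the projection to $1+2p\Zp$. This is a power series converging for $|s|\le1$. It vanishes at $s=-j$ for all $j\in J$, so it is zero. Taking $s=k$ proves the claim.

Let $X$ be as in Lemma \ref{lem:gauss}. By \eqref{eq:res}, $\Res_X$ is a limit of polynomials in $\partial$ on $M'$, and $\Res_Xy'=\Res_Xy$. So $S_\eta(\partial^k\Res_Xy)\in W$ for all $k\ge0$. By Lemma \ref{lem:gauss},
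\[ (\partial^k\Res_Xy)[\xi]\in W\qquad(k\ge0,\ y\in Y). \]
These vectors span the fibre at $\xi-1$ of the submodule $P=\langle\Res_XY\rangle$ of $M'$, as one sees by expanding in a formal horizontal basis. Hence that fibre lies in $W$.

Put $\Delta^1=\langle Y\rangle\subset\Delta$. It is stable under $\Gamma$. It is stable under $\vp$, because $\vp y=\vp\psi y=\Res_{p\Zp}y$ lies in $\Delta^1$. Let $\Delta^0$ be the smallest submodule of $\Delta^1$ with trivial quotient. It is $\Gamma$-stable. It is also $\vp$-stable, since $\vp^*\Delta^0$ has trivial quotient and the same rank.

Corollary \ref{cor:uc} gives $\Delta^0\subset\cR\otimes P$, and so $D(\Delta^0)\subset W$. On the other hand $\partial^{-j}y\in\Delta^1$, so $W\subset D(\Delta^1)$.
\end{proof}

\subsection{Linear maps on Iwasawa cohomology}

Write $\HIw(V)$ for $\HIw(\Qp(\mu_{p^\infty}),V)$, and let $h$ be the largest Hodge--Tate weight of $V$. For all but finitely many characters $\omega=\eta\chi^j$ with $j>h$, the map $x\mapsto\exp^*x_\omega$ sends $C\otimes\HIw(V)$ onto $D(V)$ and identifies $D(V)$ with the fibre of $\HIw(V)$ at $\omega$. Indeed, $H^2_{\mathrm{Iw}}$ is finite-dimensional, and the Bloch--Kato exact sequence shows that $\exp^*$ is bijective for all but finitely many such $\omega$.

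So if $\eta$ has large conductor and $j>h$, \emph{any} $\Lambda(\Gamma)$-linear map $\lambda:\HIw(V)\to\cH_C(\Gamma)$ satisfies
\[ \lambda(x)(\eta\chi^j)=v_j(\lambda)\big(\exp^*x_{\eta\chi^j}\big) \]
for a unique $v_j(\lambda)\in D(V^*)$.

\begin{theorem}\label{thm:span}
There is an $n_0$, depending only on $V$, with the following property. Let $\eta$ have conductor at least $n_0$, and let $J$ be an infinite set of integers $j>h$ in one class modulo $w$. Then for any set of $\Lambda(\Gamma)$-linear maps $\lambda:\HIw(V)\to\cH_C(\Gamma)$, the span of the $v_j(\lambda)$ with $j\in J$ is an almost stable subspace of $D(V^*)$.
\end{theorem}

\begin{proof}
A Tate twist shifts $j$ and does not change the almost stable subspaces. So we may assume $h=0$. Then $V'=V^*(1)$ has positive Hodge--Tate weights.

Put $E_j=\NN(V')^{\psi=p^{-j}}$. The obstructions to lifting an element along $\partial:E_j\to E_{j-1}$ lie in $(\operatorname{coker}\partial)^{\psi=p^{1-j}}$ and then in $(\ker\partial)/(\psi-p^{-j})$. By Lemma \ref{lem:dict} these spaces are finite-dimensional, and they vanish for $j\gg0$. So the classes in $\HIw(V')$ which lie in $\partial^jE_j$ for every $j\geq1$ form a $\Gamma$-stable subspace of finite codimension.

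Let $y=\partial^jy_j$ be such a class. Then $\partial^{-j}y=(1-\vp\psi)y_j$, so $S_\eta(\partial^{-j}y)=S_\eta(y_j)$, and likewise for $\eta^{-1}$. Let $\langle\ ,\ \rangle$ be Perrin-Riou's pairing, whose value at $\omega$ is the Tate pairing of $x_\omega$ and $y_{\omega^{-1}}$. By \eqref{eq:R2} and the adjunction between $\exp$ and $\exp^*$,
\begin{equation}\label{eq:vj}
 v_j\big(\langle-,y\rangle\big)=c'(n,j)\,S_{\eta^{-1}}(\partial^{-j}y),\qquad c'(n,j)\ne0.
\end{equation}

The pairing is non-degenerate modulo torsion \cite[\S3.6]{PR94}. So there are finitely many classes $y^{(i)}$ of the above kind, and a non-zero-divisor $\nu\in\Lambda(\Gamma)$, such that every $\lambda$ satisfies
\[ \nu\lambda=\sum_if_i\,\langle-,y^{(i)}\rangle\quad\text{with }f_i\in\cH_C(\Gamma). \]
We take $n_0$ so large that $\nu(\eta\chi^j)\ne0$ for all $j$. Multiplying $\lambda$ by an idempotent, we may assume that the $f_i$ are supported on the disc containing the characters $\eta\chi^j$, $j\in J$.

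Put $y_\lambda=\sum_if_i^\iota\,y^{(i)}\in\Delta(V')^{\psi=1}$, where $\iota$ is induced by inversion on $\Gamma$. The map $y\mapsto S_{\eta^{-1}}(\partial^{-j}y)$ is continuous, and transforms under $\Gamma$ by $\eta^{-1}\chi^{-j}$. So \eqref{eq:vj} shows that $v_j(\lambda)$ is a non-zero multiple of $S_{\eta^{-1}}(\partial^{-j}y_\lambda)$. Now apply Proposition \ref{prop:span} to $V'$, $\eta^{-1}$ and the set of all $\Gamma$-translates of the $y_\lambda$.
\end{proof}

\section{Regulators over p-adic Lie extensions}\label{sect:towers}

\subsection{Descent to the cyclotomic tower}

Let $V$ be a de Rham representation of $\cG_F$, with largest Hodge--Tate weight $h$. Let $K_\infty/F$ be a $p$-adic Lie extension containing $\mu_{p^\infty}$, and $K/F$ a finite Galois subextension. A class $x\in\HIw(K_\infty,V)$ has an image
\[ x'\in\HIw(K(\mu_{p^\infty}),V)\subset\Lambda(\Gamma)\otimes_{\Lambda(\Gamma_K)}\HIw(K(\mu_{p^\infty}),V)=\HIw(V_K), \]
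where $\Gamma_K=\Gal(K(\mu_{p^\infty})/K)$. Put $e_{\eta,j}(x)=\exp^*x'_{\eta\chi^j}\in D(V_K)$.

\begin{lemma}\label{lem:descent}
For all but finitely many $\eta\chi^j$ with $j>h$, the map $e_{\eta,j}$ sends $C\otimes\HIw(K_\infty,V)$ onto $D(V_K)$.

Suppose that $\eta$ has large conductor and $j>h$. Then for each $\Lambda(G)$-linear $\lambda:\HIw(K_\infty,V)\to\cH_C(G)$ and each function $f:\Gal(K/F)\to C$, there is a unique $v_j(\lambda,f)\in D(V_K^*)$ with
\[ \lambda(x)(f\eta\chi^j)=v_j(\lambda,f)\big(e_{\eta,j}(x)\big). \]
For $J$ as in Theorem \ref{thm:span} and any set of pairs $(\lambda,f)$, the span of the $v_j(\lambda,f)$ with $j\in J$ is almost stable.
\end{lemma}

\begin{proof}
Let $H=\Gal(K_\infty/K(\mu_{p^\infty}))$, and let $T\subset V$ be a lattice, with Pontryagin dual $T^\vee$. By Tate duality and inflation--restriction, the kernel and cokernel of
\[ \HIw(K_\infty,T)_H\to\HIw(K(\mu_{p^\infty}),T) \]
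are dual to subquotients of $H^i(H,H^0(K_\infty,T^\vee(1)))$, $i=1,2$. As $H$ is a compact $p$-adic Lie group, they are finitely generated over $\Zp$. So they are killed by a non-zero-divisor $\nu\in\Lambda(\Gamma_K)$. This gives the first assertion.

Sending $x$ to the push-forward to $\Gamma$ of $f\cdot\lambda(x)$ defines a $\Lambda(\Gamma_K)$-linear map on the $H$-coinvariants. After multiplication by $\nu^2$, it factors through a $\Lambda(\Gamma)$-linear map $\HIw(V_K)\to\cH_C(\Gamma)$. Apply Theorem \ref{thm:span} to these maps.
\end{proof}

If $f=\rho$ is a character, then by equivariance $v_j(\lambda,\rho)$ factors through the summand of $D(V_K)$ belonging to $\Ind_F^{\Qp}(V\otimes\rho^{-1})$.

\begin{proposition}\label{prop:kill}
Let $\lambda$ be a regulator. If $\eta$ has large conductor and $j\gg0$, then $v_j(\lambda,f)$ annihilates $D_0(V_K)$ for every $f$.
\end{proposition}

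\begin{proof}
We may assume that $f$ is a matrix coefficient of an irreducible representation. Then $\lambda(x)(f\eta\chi^j)=c_jA(\exp^*x_{K',j})$ for some linear form $A$. We may enlarge $K'$ so that it is Galois over $F$ and contains $K(\mu_{p^n})$, where $n$ is the conductor of $\eta$.

We have $e_{\eta,j}(x)=\Pi(\exp^*x_{K',j})$ for a linear surjection $\Pi:D(V_{K'})\to D(V_K)$ independent of $j$. For $j\gg0$ the vectors $\exp^*x_{K',j}$ span $D(V_{K'})$, by Lemma \ref{lem:descent} for $K'$. Hence $v_j(\lambda,f)\circ\Pi=c_jA$, and the $v_j(\lambda,f)$ with $j\gg0$ lie on one line.

If only finitely many of them are non-zero, there is nothing to prove. Otherwise infinitely many in one class modulo $w$ are non-zero. The line is then almost stable, and Lemma \ref{lem:line} applies.
\end{proof}

\subsection{Proofs of the main theorems}

The following theorem completes the proof of Theorem \ref{thm:A}.

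\begin{theorem}\label{thm:universal}
In the setting of Theorem \ref{thm:exist}, let $\cL_1,\dots,\cL_q$ be the coordinates of $\cL_V$ in a basis of $\Dab(V_F)$. Let $\lambda$ be a regulator whose values are bounded along $U$. Then $\lambda$ is a linear combination of the $\cL_i$, with coefficients in the total ring of fractions of $\cH_C(\tG)$.
\end{theorem}

\begin{proof}
Let $\varpi$ be a finite-order character of $U$. The differential equation of $\Ind_F^{\Qp}(V\otimes\varpi^{-1})=V_F\otimes\varpi^{-1}$ is $\Delta(V_F)$ with $\vp$ rescaled. Take $\omega=\varpi\eta\chi^j$, with $\eta$ of large conductor and $j\gg0$. By Proposition \ref{prop:kill}, $\lambda(x)(\omega)$ is a linear function of $\exp^*x_\omega$ modulo $D_0(V_F)$. By Theorem \ref{thm:exist}(1), it is a linear function of the $\cL_i(x)(\omega)$.

So for any classes $x_0,\dots,x_q$, the determinant with rows $(\lambda(x_a),\cL_1(x_a),\dots,\cL_q(x_a))$ vanishes at these characters. It therefore vanishes at every character of finite order on $U$. It is bounded along $U$, so it is zero. Theorem \ref{thm:exist}(1) also shows that the $\cL_i$ are linearly independent on each component of the character space. The result follows by Cramer's rule.
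\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $(\lambda_i)$ is a complete family, and let $K/F$ be a finite Galois subextension of $K_\infty$. Take $\eta$ of large conductor and $j\gg0$. Given $e\in D_0(V_K)$, choose $x\in C\otimes\HIw(K_\infty,V)$ with $e_{\eta,j}(x)=e$.

By Proposition \ref{prop:kill}, $\lambda_i(x)(\rho\eta\chi^j)=0$ for all $i$ and all irreducible representations $\rho$ of $\Gal(K/F)$. By completeness, $x_{\rho\eta\chi^j}=0$ for all these $\rho$. Their matrix coefficients span the functions on $\Gal(K/F)$, so $x'_{\eta\chi^j}=0$ and $e=0$.

Thus $D_0(V_K)=0$, which means that $\Delta(V_K)$ is trivial. By Lemma \ref{lem:dict}, $\cG_{\Qab}$ acts trivially on the Weil--Deligne representation of $V_K$. This representation is non-zero and induced from $K$, so no element outside $\cG_K$ acts trivially on it. Hence $K\subset\Qab$, which gives (i). Also $V_K$ is crystalline over some $\Qp(\mu_{p^m})$, and $V$ is a summand of $V_K$ over $K$. So $V$ is crystalline over $K(\mu_{p^m})$, which gives (ii).

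Conversely, assume (i) and (ii). Then $K_\infty=F_\infty(\mu_{p^\infty})$ for an unramified $p$-adic Lie extension $F_\infty/\Qp$. The representation $V_F$ is crystalline over an abelian extension of $\Qp$, so $D_0(V_F)=0$. After a Tate twist we may assume that the Hodge--Tate weights are non-negative. Take $\nu$ as in Remark \ref{rem:finite}(ii) if $F_\infty$ is finite, and $\nu=1$ otherwise.

For $g$ in a set of representatives of $\tG/G$, let $\lambda_{g,i}(x)$ be the restriction to $G$ of the distribution $g\cdot\cL_i(\nu x)$. Then
\[ \lambda_{g,i}(x)(\rho\eta\chi^j)=\frac{\chi(g)^j}{[\tG:G]}\sum_{\rho'}(\rho'\eta)(g)\,\cL_i(\nu x)(\rho'\eta\chi^j), \]
where $\rho'$ runs over the extensions of $\rho$ to $\tG$. If $\eta$ has large conductor $n$, so does every $\rho'\eta$. By Theorem \ref{thm:exist}(1), $\lambda_{g,i}$ is a regulator, with $c_j=\chi(g)^jj!\,p^{nj}\nu(\rho\eta\chi^j)$. These values determine all the $\cL_i(\nu x)(\rho'\eta\chi^j)$. As $D_0(V_F)=0$ and $\exp^*$ is injective for $j\gg0$, the family is complete.
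\end{proof}

\subsection{Example: unramified base fields}

We return to the setting of \cite{LZ}: let $F$ be unramified, of degree $d>1$, and let $V$ be crystalline. Let $K_\infty/F$ be an abelian $p$-adic Lie extension containing $\mu_{p^\infty}$. Let $\rho$ be a finite-order character of $G$ whose $d$ conjugates under $\Gal(F/\Qp)$ have distinct restrictions to $\cG_{\Qab}$. For instance, $K_\infty$ can be the Lubin--Tate tower of $p$, and $\rho$ a character of order $p^d-1$ of its first layer.

The vector $\exp^*x_{\rho\eta\chi^j}$ lies in a $C\otimes_{\Qp}F$-module independent of $j$. So it has one component $\exp^*_\sigma$ for each embedding $\sigma:F\to C$.

\begin{theorem}\label{thm:example}
Let $\eta$ have large conductor, and put $\omega_j=\rho\eta\chi^j$.
\begin{enumerate}
\item Let $\lambda:\HIw(K_\infty,V)\to\cH_C(G)$ be $\Lambda(G)$-linear, and let $\sigma_0$ be an embedding. There are only finitely many $j\ge0$ for which $x\mapsto\lambda(x)(\omega_j)$ is a non-zero linear function of the components $\exp^*_\sigma x_{\omega_j}$ with $\sigma\ne\sigma_0$.
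\item Let $\lambda:\bigwedge^r\HIw(K_\infty,V)\to\cH_C(G)$ be $\Lambda(G)$-linear, and let $v_1,\dots,v_r$ be independent linear forms. Suppose that for infinitely many $j\geq0$ there is a $c_j\ne0$ with
\[ \lambda(x_1\wedge\dots\wedge x_r)(\omega_j)=c_j\det\big(v_a(\exp^*x_{b,\omega_j})\big)_{a,b}. \]
Then the span of the $v_a$ is the twist by $\DdR(\rho)$ of a $\vp$-stable $C\otimes F$-submodule of $C\otimes_{\Qp}\Dcris(V^*)$. In particular $d$ divides $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $C\otimes\Dcris(V^*)=\bigoplus_\sigma D_\sigma$. The differential equation of $\Ind_F^{\Qp}(V^*\otimes\rho)$ is $\bigoplus_\sigma L_\sigma\otimes D_\sigma$, where $\bigoplus_\sigma L_\sigma$ is that of $\Ind_F^{\Qp}\rho$. By the hypothesis on $\rho$, the rank one $\partial$-modules $L_\sigma$ are non-trivial and pairwise non-isomorphic.

So there is no non-zero trivial subquotient, and every submodule has the form $\bigoplus L_\sigma\otimes D'_\sigma$. Such a submodule is $\vp$-stable exactly when $\bigoplus D'_\sigma$ is. The almost stable subspaces are therefore those described in (2). Since $\vp$ permutes the embeddings transitively, all the $D'_\sigma$ then have the same dimension.

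In particular, a non-zero almost stable subspace involves every embedding. With Lemma \ref{lem:descent}, this gives (1). For (2), apply that lemma to the maps $\lambda(-\wedge x_2\wedge\dots\wedge x_r)$. For each large $j$ at which the formula holds, their linear forms span the same space as the $v_a$.
\end{proof}

\begin{remark}
Let $V$ come from a modular form of level prime to $p$, with distinct Hecke roots $\alpha,\beta$. When $p$ splits in an imaginary quadratic field, \cite[\S6.5]{LZ} obtains four distributions from $\bigwedge^2\HIw$, indexed by the pairs in $\{\alpha,\beta\}^2$. When $p$ is inert, Theorem \ref{thm:example}(2) shows that the local maps for the mixed pairs $(\alpha,\beta)$ and $(\beta,\alpha)$ have no analogue.

The theorem does not exclude the minors attached to $\vp$-stable subspaces. Their interpolation is predicted by the local $\varepsilon$-conjecture of Kato and Nakamura \cite{Nak17}, and we do not address it here. Our arguments also use infinitely many cyclotomic twists, so they make no assertion about maps required to interpolate in only finitely many weights.
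\end{remark}

\end{document}
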